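\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\stopproof{\ $\spadesuit$\par\medskip}
\def\Z{\mathbb{Z}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\title{Nearly Isosceles Billiards by Plane Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hooper and Schwartz that all triangles close enough to a given isosceles triangle have periodic billiard paths. The difficult triangles are those near a Veech triangle. We reduce billiards in such a triangle to billiards in a very thin triangle or in a near rectangle. The paths we need are then made from chords of one circle, or from the four common tangents of two circles. The proof is self-contained and uses only trigonometry.
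\end{abstract}

\section{Introduction}

The subject of this paper is the existence of periodic billiard paths in triangles. By convention, a billiard path never hits a vertex.

Three kinds of triangles are easy. In an acute triangle, the feet of the altitudes are the vertices of Fagnano's periodic path. In a right triangle, a path that leaves the hypotenuse perpendicularly, close to the altitude, bounces off both legs and returns to the hypotenuse perpendicularly. In an isosceles triangle, the two perpendiculars from the midpoint of the base to the equal sides form a billiard path. The last two paths are periodic because a path retraces itself after a perpendicular hit.

Triangles whose angles are rational multiples of $\pi$ have periodic paths by a theorem of Masur \cite{M}. Perpendicular paths are studied in \cite{GSV} and \cite{CHK}, and families of paths that exist on open sets of obtuse triangles appear in \cite{GSV} and \cite{HH}. Computer-assisted proofs cover all triangles with angles at most $100$ degrees \cite{S}, and at most $112.3$ degrees \cite{TGMM}. We will prove the following result of Hooper and Schwartz \cite[Theorem 1.1]{HS}.

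\begin{theorem}
\label{main}
Every isosceles triangle has a neighborhood, in the space of triangles, in which each triangle has a periodic billiard path.
\end{theorem}

The proof in \cite{HS} rests on a rescaling theorem for families of Fourier series and on symbolic computations done by machine. It refers to \cite{S} for the triangles near the right isosceles triangle. A recent preprint of Forni \cite{F} presents a non-constructive argument that every polygon has a periodic path. That argument combines a dynamical theorem from \cite{GKT} with a degenerating family of Riemannian metrics on the phase space and an analysis of the topology of their cut loci. Our proof uses none of these results. It constructs the paths directly, and every step can be checked by hand.

\subsection{Overview of the Proof}

Let $T(x,y)$ be the triangle $ABC$ with angle $x$ at $A$ and angle $y$ at $B$. Following \cite{HS}, we single out the {\it Veech points\/}
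$$V_n=\Big(\frac{\pi}{2n},\frac{\pi}{2n}\Big); \hskip 30pt n=2,3,4,\dots$$
The isosceles triangles between these points are the easier ones.

\begin{theorem}
\label{between}
If $n\geq 2$ and $\frac{\pi}{2n+2}<x<\frac{\pi}{2n}$, then $T(x,x)$ has a periodic billiard path with an odd number of bounces.
\end{theorem}

\begin{theorem}
\label{veech}
Let $n\geq 2$. If $x\neq y$ and $x+y<\pi/2$, and $(x,y)$ is close enough to $V_n$, then $T(x,y)$ has a periodic billiard path.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{main}:}
Triangles near an acute triangle are acute. Any other isosceles triangle is $T(x,x)$ with $x\leq\pi/4$. If $(x,x)$ is not a Veech point, we use Theorem \ref{between} and the fact that a path with an odd number of bounces survives perturbation (Lemma \ref{odd}). If $(x,x)$ is a Veech point, each nearby triangle is acute, right, isosceles, or covered by Theorem \ref{veech}.
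\stopproof

Figure 1.1 shows the idea behind Theorem \ref{veech}. The two discs centered at $A$ and $B$, with $C$ on their boundaries, fold onto the triangle along their spokes. So we are free to use any of the spokes as mirrors. Near $V_n$, four of the spokes nearly outline a rectangle $ADBE$. The mirrors make up both short sides and a little more than half of each long side. We will find periodic paths that miss the two gaps.

\begin{center}
\begin{tikzpicture}[scale=4.6]
\fill[black!15] (0,0)--(1,0)--(0.5,-0.2071)--cycle;
\draw[black!40] (0,0) circle (0.5412);
\draw[black!40] (1,0) circle (0.5412);
\foreach \j in {-7,...,7}{
 \draw[black!35] (0,0)--({22.5*\j}:0.5412);
 \draw[black!35] (1,0)--++({180+22.5*\j}:0.5412);}
\draw[very thick] (0.1464,0.3536)--(0,0)--(0.5,-0.2071);
\draw[very thick] (0.8536,-0.3536)--(1,0)--(0.5,0.2071);
\draw[thick,dashed] (0.5,-0.2071)--(0.8536,-0.3536);
\draw[thick,dashed] (0.5,0.2071)--(0.1464,0.3536);
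\node[fill=white,inner sep=1pt] at (-0.07,0) {$A$};
\node[fill=white,inner sep=1pt] at (1.07,0) {$B$};
\node at (0.5,-0.33) {$C$};
\node at (0.5,0.34) {$C'$};
\node[fill=white,inner sep=1pt] at (0.87,-0.42) {$D$};
\node[fill=white,inner sep=1pt] at (0.13,0.42) {$E$};
\end{tikzpicture}

Figure 1.1: The discs, the spokes, and the rectangle for $V_4$.
\end{center}

There are two constructions. The Thin Triangle Lemma gives paths that stay close to $AD$, or, with another choice of spokes, close to $AB$. The Two Corner Lemma gives paths that follow a long trajectory from $D$ to $E$. By choosing the length of this trajectory we move the bounces out of the gaps and onto the mirrors. The direction from $V_n$ to $(x,y)$ decides which construction we use.

\subsection{Sources of the Paths}

The paths in Theorem \ref{between} are the family $Y_{n,m}$ of \cite[\S 3]{HS}, and our proof is a variant of the one given there. The discs are a form of the unfoldings around a vertex that \cite{HS} calls darts.

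The new part is the proof of Theorem \ref{veech}, which takes the place of \cite[\S\S 4--8]{HS} and of the appeal to \cite{S}. The closest earlier work is that of Chang and Yang \cite{CY}, who find periodic paths in all quadrilaterals near a rectangle. Their theorem does not say where the bounces occur, so it does not apply to a table with gaps. The paths in our Thin Triangle Lemma are of the same kinds as their families $F$, $X_n$ and $L_n$; compare also \cite[\S 3]{S}. The path in our Two Corner Lemma is a long version of their orbit $A$. It is modelled on the words $W_{nk}$ of \cite{HS}, whose unfoldings consist of four hinged strips. Describing it by common tangents is what removes the Fourier analysis. We do not reprove the results of \cite{HS} on the shapes of orbit tiles or on stability at the Veech points.

\subsection{Paper Outline}

In \S\ref{background} we explain how the discs fold onto the triangle. In \S\ref{sbetween} we prove Theorem \ref{between}. The two constructions occupy \S\ref{sthin} and \S\ref{scorner}, and in \S\ref{sveech} we deduce Theorem \ref{veech} from them.

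\section{Billiard Paths and Spokes}
\label{background}

\subsection{Unfoldings}

To {\it unfold\/} a billiard path, we reflect the table at each bounce and let the path go straight. Conversely, a segment that runs through a chain of reflected copies of the table and misses the vertices {\it folds\/} to a billiard path. The next fact is classical.

\begin{lemma}
\label{odd}
If a triangle has a periodic billiard path with an odd number of bounces, then so do all nearby triangles.
\end{lemma}

\startproof
Unfold one period. The isometry from the first triangle to the last reverses orientation and translates the unfolded line along itself. So it is a glide reflection with this line as its axis. For a nearby triangle, the same sequence of reflections gives a nearby glide reflection. Its axis still crosses the same edges at interior points, in the same order, and folds to a periodic path.
\stopproof

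\subsection{The Folding Lemma}

Suppose that $T=T(x,y)$ is obtuse at $C$, and let $C'$ be the mirror image of $C$ in $AB$. Take polar coordinates $(\rho,\theta)$ at $A$, with $\theta=0$ on $AB$ and $\theta=x$ on $AC$. Define the slit disc
$$\Omega_A=\{0<\rho<|AC|,\ |\theta|<\pi\}.$$
Its {\it spokes\/} are the open radii with $\theta\in x\Z$. Define $\Omega_B$ and its spokes in the same way, using $B$, $|BC|$ and $y$. Let $\Omega=\Omega_A\cup\Omega_B$. The two spokes along $AB$ overlap, and we count their union as one spoke.

A {\it spoke path\/} is a polygonal path in $\Omega$ which turns at least once, and each of whose turns is a billiard reflection off a spoke. It may also pass straight through spokes.

\begin{lemma}[Folding]
There is a map $f:\Omega\to T$, equal to the identity on $\Omega\cap T$, which carries spoke paths to billiard paths. In particular, if there is a closed spoke path then $T$ has a periodic billiard path.
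\end{lemma}

\startproof
Since the angle at $C$ is obtuse, $C$ is the point of $BC$ nearest to $A$. So the part $|\theta|<x$ of $\Omega_A$ lies in the interior of the kite $ACBC'$. This part includes all points of $\Omega_A$ on or beyond the line $CC'$. The same goes for $\Omega_B$. Hence $\Omega_A\cap\Omega_B$ lies in the interior of the kite.

On $\Omega_A$ define $f(\rho,\theta)=(\rho,\operatorname{dist}(\theta,2x\Z))$, and define $f$ on $\Omega_B$ likewise. The definitions agree on the overlap, where both fold the kite along $AB$. Away from the spokes, $f$ is a local isometry into the interior of $T$. Near a point of a spoke, $f$ folds the plane along the spoke and sends the spoke into a side of $T$, away from the vertices. So crossing a spoke and reflecting off a spoke both become bounces in $T$.

Finally, a spoke path never runs along a spoke. The spokes are disjoint and their endpoints are outside $\Omega$, so a segment in $\Omega$ that leaves one spoke transversally cannot run along another.
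\stopproof

\section{Proof of Theorem \ref{between}}
\label{sbetween}

Let $M$ be the midpoint of $AB$. It suffices to find a billiard path that starts at $M$ and ends by meeting the altitude $CM$ at right angles. Such a path, followed by its mirror image in $CM$ traversed backwards, closes up with a bounce at $M$. The other bounces come in pairs, so their total number is odd. By the Folding Lemma, we may look for a spoke path instead.

\subsection{The Table}

Set $\eta=\pi/2-nx$ and $\epsilon=x-\eta$. Both numbers lie in $(0,x)$, and $\eta+2x\leq\pi/2$. Place the kite in the complex plane with
$$A=0;\hskip 20pt C=e^{i\eta};\hskip 20pt C'=e^{i(\eta+2x)};\hskip 20pt B=C+C'=2e^{i(\eta+x)}\cos x.$$
We call the vertical lines through $A$ and $B$ the left and right {\it walls}. The distance between them is
\begin{equation}
\label{width}
W=2\cos x\cos(\eta+x)=\cos\eta+\cos(\eta+2x)<2\cos\eta.
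\end{equation}
Let $R$ be the polygon with vertices $A$, $C$, $W+i\sin\eta$, $W+i\im M$, $i\im M$. The segment $CM$ cuts $R$ into two pieces. Apart from $C$, the vertices of the left piece are at distance less than $1$ from $A$, and those of the right piece are at distance less than $1$ from $B$. Hence $R-\{A,C\}\subset\Omega$. The vertical sides of $R$ lie along spokes, because they make the angle $(n-1)x$ with $AB$.

\subsection{The Path}

Send two paths from $M$, one to the left and one to the right. Let both descend at the angle $\epsilon$ and bounce between the walls. Taken together, they hit each wall at the heights
$$h_k=h_0-kW\tan\epsilon \hskip 15pt (k\geq0);\hskip 25pt
h_0=\im M-\frac W2\tan\epsilon=\frac{\cos x\sin 2\eta}{\cos\epsilon}.$$
A path that leaves the left wall at height $h$, descending at the angle $\epsilon$, hits the interior of $AC$ provided that
$$0<h<H;\hskip 30pt H=\sin\eta+\cos\eta\tan\epsilon=\frac{\sin x}{\cos\epsilon}.$$
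Let $k$ be the least index with $h_k<H$. We claim that $h_k>0$. Note that $h_0>0$. If $\eta\leq x/2$ then $h_0<H$, so $k=0$. Otherwise $\epsilon<x/2$, and then
$$W\sin\epsilon<2\cos(x/2)\sin(x/2)=\sin x.$$
So the step $W\tan\epsilon$ is less than $H$, and the claim follows.

Take the path that hits the left wall at height $h_k$. It stays in $R-\{A,C\}$ up to this hit. This is clear if $k=0$. If $k>0$, the path leaves the right wall for the last time at height $h_{k-1}\geq H>\sin\eta$. By Equation \ref{width}, it then drops by less than $\cos\eta\tan\epsilon=H-\sin\eta$ before reaching the vertical line through $C$. So it passes above $C$.

After the hit at height $h_k$, let the path reflect off the spoke $AC$. Its direction changes from $-\epsilon$ to $2\eta+\epsilon=\eta+x$, which is the direction of $AB$. It now crosses the triangle $ACM$ and meets $CM$ at right angles. This proves Theorem \ref{between}.

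\section{The Thin Triangle Lemma}
\label{sthin}

From now on we work with sequences of figures, and we suppress the index. Limits and the symbols $O$, $o$, $\sim$ refer to the sequence. {\it Eventually\/} means for all but finitely many terms.

\begin{lemma}[Thin Triangle]
Consider a sequence of triangles $ZAD$ with angle $\gamma\to0$ at $Z$ and angle $\pi/2-u\gamma$ at $A$. Suppose that $u$ and $|AD|$ are bounded.
\begin{enumerate}
\item Eventually $ZAD$ has a periodic billiard path within distance $o(1)$ of the base $AD$.
\item If $u$ has a limit in $(0,3/4]$, the path can be chosen to meet the base at a single point $P$, with $\lim|AP|/|AD|\leq1/2$.
\end{enumerate}
\end{lemma}

\subsection{Shots}

Fix an integer $N$ with $N>|u|+1$ throughout the sequence. We measure polar angles at $Z$ in units of $\gamma$, so that $A$ has polar angle $0$ and $D$ has polar angle $1$. Reflect the triangle repeatedly in its long sides, until the copies cover the polar angles from $-7N$ to $7N$. The copies of the long sides have integer polar angles. The copies of the base form a polygonal chain.

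The {\it label\/} of a line is the polar angle of its point nearest to $Z$. The base has label $u$. A line with label $t$ crosses the circles about $Z$ at the angle $|t-\theta|\gamma$, where $\theta$ is the polar angle of the crossing point. So the chain crosses these circles at angles less than $N\gamma$, and the distances from $Z$ to any two of its points have ratio at least $\cos N\gamma$.

Let $P$ be the point of the base with polar angle $v\in(0,1)$. Then $|AP|/|AD|=v+o(1)$. For $2N\leq|t-v|\leq6N$, let the {\it shot\/} $S(t)$ be the segment with label $t$ that runs from $P$ to polar angle $t$.

\begin{lemma}
Eventually every shot folds to a billiard path in $ZAD$ which stays within $O(\gamma)$ of the base and does not return to the base.
\end{lemma}

\startproof
Suppose that $S(t)$ meets the chain at a point $X$ with polar angle $\theta$. Then
$$\cos((t-\theta)\gamma)=\frac{|ZP|}{|ZX|}\cos((t-v)\gamma)\leq\frac{\cos2N\gamma}{\cos N\gamma}<\cos N\gamma.$$
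So at $X$ the shot crosses the circles more steeply than the chain does. Since the shot is approaching $Z$, it passes to the side of the chain containing $Z$. This cannot happen twice in a row, so $X=P$.

Along any ray from $Z$, the gap between the shot and the chain is at most $|ZP|(\sec N\gamma-\cos6N\gamma)$. This is $O(\gamma)$ because $|ZP|=O(1/\gamma)$.
\stopproof

\subsection{Closing Up}

Let $k=4N$. We join shots using three rules.
\begin{itemize}
\item The shots $S(t)$ and $S(2u-t)$ form a bounce off the base at $P$.
\item If $t$ is an integer, then $S(t)$ ends by hitting a long side perpendicularly.
\item After folding, $S(v+k)$ and $S(v-k)$ are the two halves of one billiard path from $P$ to $P$, which we call the {\it loop}.
\end{itemize}
For the third rule, note that rotation by $2k\gamma$ about $Z$ respects the folding. It carries $S(v-k)$ to the second half of the chord, of the circle about $Z$ through $P$, whose first half is $S(v+k)$.

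The rules give three kinds of periodic paths. All the shots involved satisfy $2N\leq|t-v|\leq6N$.
\begin{itemize}
\item[(a)] If $2u\in\Z$, take $v=1/2$. Then $S(k)$ and $S(2u-k)$ form a path with a perpendicular hit at both ends.
\item[(b)] If $2u\notin\Z$, let $v$ be the fractional part of $2u$. The loop continues at its two ends along $S(2u-v-k)$ and $S(2u-v+k)$. Both labels are integers, so again there is a perpendicular hit at both ends.
\item[(c)] If $0<u<1$, take $v=u$. The two ends of the loop form a bounce at $P$.
\end{itemize}
Statement 1 follows from (a) and (b). For Statement 2 we use (c) when $\lim u\leq1/2$. Otherwise we use (b), where $v=2u-1$. In both cases $\lim v\leq1/2$. This proves the Thin Triangle Lemma.

\section{The Two Corner Lemma}
\label{scorner}

In a quadrilateral $Q=ADBE$, we call $AD$ the {\it floor}, $BE$ the {\it ceiling}, and the other two sides the {\it walls}.

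\begin{lemma}[Two Corner]
Consider a sequence of quadrilaterals $Q=ADBE$ converging to a rectangle, with acute angles $\pi/2-\phi$ at $D$ and $\pi/2-\psi$ at $E$. Suppose that the rays $AE$ and $DB$ meet at a point $Z$, at an angle $\gamma$, and that
$$\gamma=O(\psi);\hskip 30pt \frac{\phi}{2\psi+\gamma}\to\kappa\in(0,1).$$
Then eventually $Q$ has a periodic billiard path whose bounce points $P$ on the floor and $P'$ on the ceiling all satisfy
$$\frac{|DP|}{|DA|}\to\kappa;\hskip 30pt \frac{|EP'|}{|EB|}\to\frac12.$$
\end{lemma}

\subsection{The Strip}

Scale so that $|AD|\to1$, and let $h=\lim|AE|$. Then $|ZD|\sim|ZE|\sim1/\gamma$ and $|ZD|-|ZE|\to h$. We have $\phi=O(\psi)$, and all four angles of $Q$ are $\pi/2+O(\psi)$. Choose odd integers $K$ with
\begin{equation}
\label{choice}
K^2(4\psi+\gamma)\to2h.
\end{equation}
Then $K\to\infty$ and $K\psi\to0$.

Starting with $Q_1=Q$, reflect first in $AE$ and then in successive walls, to obtain a strip $Q_1\cup\dots\cup Q_K$. It lies in a sector of angle $K\gamma$ at $Z$. One end of the strip is the wall $DB$. Since $K$ is odd, the other end is a copy of $AE$. Let $E^*$ be the copy of $E$ there, and let $L=|DE^*|$.

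Define $p$ and $q$ so that the triangle $ZDE^*$ has angle $\pi/2-\phi-p$ at $D$ and angle $\pi/2+\psi+q$ at $E^*$. Its angle sum gives
\begin{equation}
\label{difference}
p-q=K\gamma+\psi-\phi.
\end{equation}
The laws of cosines and sines give
$$L^2=(|ZD|-|ZE|)^2+4|ZD||ZE|\sin^2\frac{K\gamma}2;$$
$$\sin\frac{p+q+\phi+\psi}2=\frac{|ZD|-|ZE|}{L}\cos\frac{K\gamma}2.$$
Hence $L\sim K$ and $p+q\sim2h/K\sim K(4\psi+\gamma)$. Combining this with Equation \ref{difference}, we get
\begin{equation}
\label{asymptotic}
L\sim K;\hskip 30pt p\sim K(2\psi+\gamma);\hskip 30pt q\sim2K\psi.
\end{equation}

Take coordinates with $D=(0,0)$, $E^*=(L,0)$, and $Z$ in the upper half-plane. The floor leaves $D$ in the direction $-p$, and the wall leaves $D$ in the direction $\pi/2-\phi-p$. After a half-turn, the ceiling and wall at $E^*$ have the same description, with $q,\psi$ in place of $p,\phi$.

\subsection{The Four Tangents}

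Draw circles about $D$ and $E^*$ with radii
$$r=L\sin\phi\cos\psi;\hskip 30pt r'=L\cos\phi\sin\psi.$$
For signs $s,t\in\{+,-\}$, let $\ell_{st}$ be the common tangent that passes above $D$ if and only if $s=+$, and above $E^*$ if and only if $t=+$. Since
$$tr'-sr=L\sin(t\psi-s\phi),$$
the line $\ell_{st}$ has inclination exactly $t\psi-s\phi$.

\begin{center}
\begin{tikzpicture}[scale=1.15]
\draw[black!40] (0,0) circle (0.870);
\draw[black!40] (10,0) circle (0.521);
\draw[black!40,dashed] (0,0)--(10,0);
\draw[very thick] (60:1.5)--(0,0)--(-25:2.7);
\draw[very thick] (10,0)--++(160:2.6);
\draw[very thick] (10,0)--++(247:1.3);
\draw (8.415,0.577)--(0.493,0.854)--(1.448,-0.675)--(8.956,0.380)--(9.775,-0.530)--(1.738,-0.810)--(0.469,0.813)--(9.789,-0.497)--cycle;
\node[left] at (0,0) {$D$};
\node[right] at (9.93,0) {$E^*$};
\node at (4.6,0.97) {$\ell_{++}$};
\node at (5.8,-0.95) {$\ell_{--}$};
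\end{tikzpicture}

Figure 5.1: The four tangents and the two corners, with the angles exaggerated.
\end{center}

Consider the corner at $D$. The line $\ell_{+t}$ meets the wall at a point $X_t$, and the line $\ell_{-t}$ meets the floor at a point $Y_t$. By Equation \ref{asymptotic},
$$|DX_t|=\frac{r}{\cos(p+t\psi)}\to0;\hskip 30pt
|DY_t|=\frac{r}{\sin(p+\phi+t\psi)}\sim\frac{K\phi}{p}\to\kappa.$$
So eventually both points lie in the interiors of the corresponding sides of $Q_1$. Reflection in the wall followed by reflection in the floor is the rotation about $D$ by $2\phi-\pi$, which carries $\ell_{+t}$ to $\ell_{-t}$. Therefore a path arriving along $\ell_{+t}$ bounces at $X_t$, then at $Y_t$, and leaves along $\ell_{-t}$.

In the same way, the corner at $E^*$ joins $\ell_{s-}$ to $\ell_{s+}$ by one bounce off the wall and one off the ceiling. The first is at distance $o(1)$ from $E^*$. The second is at distance
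$$\frac{r'}{\sin(q+\psi-s\phi)}\sim\frac{K\psi}{q}\to\frac12.$$
We obtain a closed path that runs along $\ell_{++}$, $\ell_{-+}$, $\ell_{--}$, $\ell_{+-}$ in turn. See Figure 5.1.

\subsection{The End of the Proof}

It remains to show that the four long segments of this path stay in the strip, and touch floors and ceilings only at their endpoints.

The floors of $Q_1,\dots,Q_K$ form a chain that crosses the sector, and so do the ceilings. The strip is the part of the sector between these chains. The floor and ceiling of $Q_j$ are perpendicular to its walls up to $O(\psi)$, so they have inclination $-p+j\gamma+O(\psi)$. By Equation \ref{difference}, this lies between $-p+O(\psi)$ and $-q+O(\psi)$. On the other hand, $\ell_{st}$ has inclination $O(\psi)$, while $p\to0$ and $q/\psi\to\infty$. So eventually the height above $\ell_{st}$ is strictly decreasing along each chain. Thus $\ell_{st}$ meets each chain at most once, and a meeting inside the sector is a crossing.

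Each long segment lies in the sector, which is convex. If it met a chain at one of its own interior points, then one of its endpoints would lie outside the strip. But both endpoints lie in the strip. So the closed path folds to a periodic billiard path in $Q$, whose only bounces off the floor and ceiling are those found above. This proves the Two Corner Lemma.

\section{Proof of Theorem \ref{veech}}
\label{sveech}

Fix $n\geq2$ and let $m=n-1$. Suppose that the theorem is false. Then there is a sequence of obtuse triangles $T(x,y)$ without periodic paths, where
$$x=\frac{\pi}{2n}+a;\hskip 30pt y=\frac{\pi}{2n}+b;\hskip 30pt a\neq b;\hskip 30pt a,b\to0.$$
By symmetry we may take $a<b$. After passing to a subsequence, $(a,b)/\sqrt{a^2+b^2}$ converges to a unit vector $(a_0,b_0)$ with $a_0\leq b_0$. By the Folding Lemma, a closed spoke path will give a contradiction. We scale so that $|AB|=1$. The radii of the two discs then satisfy
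\begin{equation}
\label{radii}
|AC|,\ |BC|\to\frac1{2\cos(\pi/2n)}>\frac12.
\end{equation}

\subsection{The Quadrilateral}

Let $ABD$ be the triangle on the same side of $AB$ as $C$, with angle $x$ at $A$ and angle $my$ at $B$. Let $ABE$ be the triangle on the other side, with angle $mx$ at $A$ and angle $y$ at $B$. Then $C$ lies on $AD$ and $C'$ lies on $BE$, as in Figure 1.1. The quadrilateral $Q=ADBE$ converges to a rectangle. Its angles at $A,D,B,E$ are
$$\frac\pi2+na,\hskip 15pt \frac\pi2-\phi,\hskip 15pt \frac\pi2+nb,\hskip 15pt \frac\pi2-\psi;
\hskip 30pt \phi=a+mb,\hskip 15pt \psi=b+ma.$$
So the rays $AE$ and $DB$ meet at a point $Z$, at the angle $\gamma=m(b-a)>0$. Also,
\begin{equation}
\label{half}
\frac{|AC|}{|AD|},\ \frac{|BC'|}{|BE|}\to\frac1{2\cos^2(\pi/2n)}>\frac12.
\end{equation}

\begin{lemma}
\label{gaps}
Eventually, a periodic billiard path in $Q$ is a closed spoke path provided that it meets the floor only in the interior of $AC$, and the ceiling only in the interior of $BC'$.
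\end{lemma}

\startproof
If $n=2$ then $D=C$ and $E=C'$. If $n\geq3$ then $|AE|/|AC|$ and $|BD|/|BC|$ tend to $\sin(\pi/n)<1$. In either case $CC'$ cuts $Q$ into two polygons, one in each closed disc, and $Q-\{A,B,C,C'\}\subset\Omega$. The interiors of $AE$, $AC$, $BD$ and $BC'$ all lie on spokes.
\stopproof

\subsection{The Three Cases}

\noindent
{\bf Case 1:} Suppose that $a_0+b_0<0$. Consider the triangle with base $AB$ and base angles $nx$ and $ny$. Its third angle is $-n(a+b)$, which is eventually positive. The Thin Triangle Lemma applies with $u=a/(a+b)$, which is bounded. It gives a periodic path within $o(1)$ of $AB$. By Equation \ref{radii} this path lies in $\Omega$. Its bounces are on $AB$, on the spoke at angle $nx$ near $A$, and on the spoke at angle $ny$ near $B$. So it is a closed spoke path.

\medskip
\noindent
{\bf Case 2:} Suppose that $a_0<0\leq a_0+b_0$. We apply the Thin Triangle Lemma to $ZAD$. Here
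$$u=\frac{-na}{m(b-a)}\to\frac{n|a_0|}{m(b_0+|a_0|)}\in\Big(0,\frac n{2m}\Big].$$
The resulting path stays within $o(1)$ of the floor, so it lies in $Q$ and misses the ceiling. If $n=2$, the whole floor is $AC$. If $n\geq3$, then $n/(2m)\leq3/4$, and by Statement 2 and Equation \ref{half} we can make the path meet the floor only in the interior of $AC$. Either way, Lemma \ref{gaps} applies.

\medskip
\noindent
{\bf Case 3:} Suppose that $a_0\geq0$. Then $b_0>0$, and eventually $a+b>0$. Since $x+y<\pi/2$, this forces $n\geq3$, so that $m\geq2$. Eventually $\phi$ and $\psi$ are positive. Moreover $\gamma=O(\psi)$, and
$$\frac{\phi}{2\psi+\gamma}\to\kappa=\frac{a_0+mb_0}{d};\hskip 30pt d=ma_0+(m+2)b_0.$$
We have $1/2\leq\kappa<1$, because
$$2\kappa-1=\frac{(m-2)(b_0-a_0)}d\geq0;\hskip 30pt 1-\kappa=\frac{(m-1)a_0+2b_0}d>0.$$
The Two Corner Lemma gives a periodic path in $Q$ whose bounces off the floor and ceiling satisfy $|AP|/|AD|\to1-\kappa\leq1/2$ and $|BP'|/|BE|\to1/2$. By Equation \ref{half}, Lemma \ref{gaps} applies.

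\medskip
In each case we have found a closed spoke path. This proves Theorem \ref{veech}, and with it Theorem \ref{main}.

\begin{thebibliography}{TGMM}

\bibitem[CHK]{CHK} B. Cipra, R. Hanson and A. Kolan, {\it Periodic trajectories in right-triangle billiards}, Phys. Rev. E {\bf 52} (1995), 2066--2071.

\bibitem[CY]{CY} H. Chang and Y. Yang, {\it Billiards in near rectangles}, arXiv:1610.09579.

\bibitem[F]{F} G. Forni, {\it Existence of a periodic orbit for billiards in polygons}, preprint (2026), arXiv:2606.10102.

\bibitem[GKT]{GKT} G. Galperin, T. Kr\"uger and S. Troubetzkoy, {\it Local instability of orbits in polygonal and polyhedral billiards}, Comm. Math. Phys. {\bf 169} (1995), 463--473.

\bibitem[GSV]{GSV} G. Galperin, A. Stepin and Ya. Vorobets, {\it Periodic billiard trajectories in polygons: generating mechanisms}, Russian Math. Surveys {\bf 47} (1992), no. 3, 5--80.

\bibitem[HH]{HH} L. Halbeisen and N. Hungerb\"uhler, {\it On periodic billiard trajectories in obtuse triangles}, SIAM Review {\bf 42} (2000), 657--670.

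\bibitem[HS]{HS} W. P. Hooper and R. E. Schwartz, {\it Billiards in nearly isosceles triangles}, J. Mod. Dyn. {\bf 3} (2009), 159--231. Corrected version: arXiv:0807.3498.

\bibitem[M]{M} H. Masur, {\it Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. {\bf 53} (1986), 307--314.

\bibitem[S]{S} R. E. Schwartz, {\it Obtuse triangular billiards II: one hundred degrees worth of periodic trajectories}, Experiment. Math. {\bf 18} (2009), 137--171.

\bibitem[TGMM]{TGMM} G. Tokarsky, J. Garber, B. Marinov and K. Moore, {\it One hundred and twelve point three degree theorem}, arXiv:1808.06667.

\end{thebibliography}

\end{document}
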